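# Topological simplification on 3-manifolds with optimal error

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Topological simplification* asks for a function that stays close to a given one but has lost its short-lived homology. On a surface, all birth-death pairs of lifetime at most $\varepsilon$ can be removed with error $\varepsilon$. We determine the corresponding error on 3-manifolds, where one must also remove pairs of the middle dimension. For Lipschitz functions it is $\Theta(\varepsilon^{1/4})$. The upper bound needs no assumption on the pairs or on the gradient, and a polynomial-time algorithm attains it. The lower bound holds on every compact 3-manifold, including the sphere. We also show that in all sufficiently high dimensions the error does not tend to zero with $\varepsilon$.

## 1 Introduction

Homology forces a function to have critical points. Whether the unforced ones can be removed is the question behind the h-cobordism theorem [17]. Persistent homology [8] gives this question a scale. By the stability theorem [7], a birth-death pair with a long lifetime survives every small perturbation. One would like to know, conversely, that a small perturbation can remove all pairs with short lifetimes.

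Edelsbrunner, Morozov and Pascucci [9] proved this for surfaces. A linear-time algorithm [2] and an optimal solution [3] followed. These methods deal with components and, dually, with cavities. On a 3-manifold there are also tunnels, and Attali, Bauer, Devillers, Glisse and Lieutier [1] showed that simplifying even one sublevel set within a prescribed tolerance is NP-hard. Recently, Leśkiewicz, Furmanek, Lipiński and Morozov [15] named one-dimensional homology on 3-manifolds as an important case missing from the theory. They showed that a pair of any dimension can be cancelled if its forbidden regions are disjoint and its cells are joined by a unique gradient path.

Such a criterion leaves open whether the noise can be removed *altogether*. The obvious approaches fail. Resampling on a coarse mesh may create new pairs as long as the resampling error. Flattening the function across the values occupied by short pairs may flatten its whole range. To our knowledge, no error bound tending to zero with $\varepsilon$ was known for Lipschitz functions, even on the 3-sphere.

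Here we find the optimal bound. We write $\operatorname{Dgm}(f)$ for the persistence diagram of $f$ in all dimensions. Matchings are the usual bottleneck matchings, recalled in Section 2.

**Definition 1.** An *$\varepsilon$-simplification of $f$ with error $\Delta$* is a piecewise linear (PL) function $g$ such that

1. $\|f-g\|_\infty\le\Delta$, and
2. some $\Delta$-matching assigns to *every* pair of $\operatorname{Dgm}(g)$ a pair of $\operatorname{Dgm}(f)$ of lifetime greater than $\varepsilon$.

In words, all short pairs disappear, no pair is created, and the others move by at most $\Delta$, possibly into the diagonal. For $0<\alpha\le1$, let $E_{M,\alpha}(\varepsilon)$ be the infimum of errors that suffice for every $f\colon M\to\mathbb R$ with $|f(x)-f(y)|\le\operatorname{dist}(x,y)^\alpha$. The case $\alpha=1$ is that of Lipschitz functions.

**Theorem 2.** *Let $M$ be a compact connected Riemannian manifold of dimension $d$.*

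1. *If $d=3$, then for every $\alpha\in(0,1]$ there are $c,C>0$ such that*
$$c\,\varepsilon^{\alpha/(\alpha+3)}\le E_{M,\alpha}(\varepsilon)\le C\,\varepsilon^{\alpha/(\alpha+3)}\qquad\text{for all }0<\varepsilon\le1.$$
2. *If $d\ge5$, then there are $\alpha,c>0$ such that $E_{M,\alpha}(\varepsilon)\ge c$ for all $\varepsilon>0$. For all sufficiently large $d$ one can take $\alpha=1$.*

The upper bound comes from a statement about meshes.

**Theorem 3.** *Let $\mathcal T$ be a triangulation with $N$ tetrahedra of a compact connected 3-manifold $M$, possibly with boundary. Let $f\colon M\to\mathbb R$ be continuous and vary by at most $\delta$ on each tetrahedron. For every $\varepsilon>0$, the function $f$ has an $\varepsilon$-simplification with error $7\delta+25N\varepsilon$. If $f$ is given as a PL function on a subdivision of $\mathcal T$, the simplification can be computed in polynomial time.*

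The mesh $\mathcal T$ may be much coarser than the data. The error depends neither on the resolution of $f$ nor on the number of pairs removed.

Our setting differs from [9, 15] in two ways, both of them necessary. First, surviving pairs may move. They can be kept exactly in place when their values are well separated (Corollary 16), but not in general (Proposition 20). Second, $g$ is not a Morse function: it lives on a subdivision and has plateaus. Indeed, a homology sphere with nontrivial fundamental group has no Morse function with only two critical points.

The proof of Theorem 3 puts many level sets of $f$ simultaneously into the normal form of Kneser [14] and Haken [12]. Normalization never creates or prolongs a finite one-dimensional pair, and after it the topology changes at only $6N$ levels. The closest precedent we know is due to McMillan [16], who applied Haken's finiteness theorem to nested neighborhoods of an acyclic compact set. Our lower bounds use the wild arc of Fox and Artin [10] and Thompson's group $F$.

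## 2 Preliminaries

Homology has coefficients in $\mathbb Z_2$. The diagram $\operatorname{Dgm}(f)$ consists of the birth-death pairs $(x,y)$, with $x<y\le\infty$, of the sublevel sets of $f$. The *lifetime* of a pair is $y-x$, and the pair is *finite* if $y<\infty$. For PL functions, $(x,y)$ stands for the bar $[x,y)$.

**Definition 4.** An *$\eta$-matching* between two diagrams is a partial bijection that preserves dimension, moves each coordinate by at most $\eta$, and leaves unmatched only pairs of lifetime at most $2\eta$.

An $\eta$-matching and an $\eta'$-matching compose to an $(\eta+\eta')$-matching.

**Theorem 5** (Stability [6, 7]). *If $f,g$ are continuous functions on a compact polyhedron and $\|f-g\|_\infty\le\eta$, then their diagrams admit an $\eta$-matching.*

We also use persistence modules $U=(U_i)_{i\in\mathbb Z}$ of finite total dimension. Their bars are finite intervals of indices. A module is *$r$-trivial* if all maps $U_i\to U_{i+r}$ vanish.

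**Theorem 6** (Induced matchings [4]). *Let $Q\subset P\subset U$ be modules such that $U/P$ and $Q$ are $r$-trivial.*

1. *There is an injection from the bars of $P$ to the bars of $U$ that keeps the right end and extends the left end by at most $r$ indices.*
2. *There is an injection from the bars of $P/Q$ to the bars of $P$ that keeps the left end and extends the right end by at most $r$ indices.*

*In both cases the image contains every bar with more than $r$ indices.*

Filtrations are turned into functions in the standard way.

**Observation 7.** *Let $X_0\subset\dots\subset X_m$ be subcomplexes of a simplicial complex $X_m$, and let $c_0<\dots<c_m$. Give the barycenter of each simplex the value $c_j$, where $X_j$ is the first subcomplex containing that simplex. Extend linearly over the barycentric subdivision. For $c_j\le t<c_{j+1}$, the sublevel set at $t$ deformation retracts onto $X_j$.*

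Until Section 5, $M$ and $\mathcal T$ are as in Theorem 3. Interiors and frontiers are taken relative to $M$.

**Definition 8.** A *body* is a compact PL 3-submanifold $K\subset M$, possibly empty, whose frontier is a properly embedded surface. Its *complementary components* are the components of the closure of $M\setminus K$. Those disjoint from $\partial M$ are its *cavities*.

A *chain* is a sequence of bodies $(K_i)_{i\in\mathbb Z}$ with $K_i\subset\operatorname{int}K_{i+1}$, equal to $\emptyset$ for small $i$ and to $M$ for large $i$. Its *layers* are the closures of the sets $K_{i+1}\setminus K_i$.

To isolate the finite pairs, put
$$V_k(K)=\ker\big(H_k(K)\to H_k(M)\big)\cong H_{k+1}(M,K)/\operatorname{im}H_{k+1}(M).$$
For a chain, the bars of $(V_k(K_i))_i$ are the finite bars of $(H_k(K_i))_i$. Note that $V_k=0$ for $k\ge3$. The two descriptions of $V_k$ give the following.

**Observation 9.** *Let $K\subset K'$. If either $H_k(K)\to H_k(K')$ or $H_{k+1}(M,K)\to H_{k+1}(M,K')$ is injective, then so is $V_k(K)\to V_k(K')$. The same holds for surjectivity.*

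## 3 Reductions and normal level sets

**Definition 10.** Replacing a body $K$ by a body $K'$ is a *reduction* if either

- $K'\subset K$ and $V_1(K')\to V_1(K)$ is injective, or
- $K\subset K'$ and $V_1(K)\to V_1(K')$ is surjective.

The reduction is *local* if every tetrahedron of $\mathcal T$ that meets the closure of the added or removed set also meets the frontier of $K$. A *reduction of a chain* is a reduction of one of its bodies after which the sequence is still a chain.

**Lemma 11.** *The following operations on bodies are reductions:*

1. *adding a ball $B$ that meets $K$ in a connected subsurface of $\partial B$;*
2. *removing a ball $B$ that meets the remaining body in disjoint disks;*
3. *deleting a component, or adding a complementary component.*

*Proof.* We use Observation 9. In (1), $H_1(K',K)=H_1(B,B\cap K)=0$. In (2), $H_2(K,K')=H_2(B,B\cap K')=0$. The inclusion of a union of components is injective on homology. Finally, $H_2(M,K)$ is a direct sum over the complementary components, and adding one of them to $K$ induces the projection onto the other summands. ∎

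Reductions may go in either direction, so the initial and final chains need not be related by a map. Their barcodes are nevertheless comparable.

**Lemma 12.** *Let a finite sequence of reductions turn a chain $(K_i)$ into $(K'_i)$. Assume that at every stage the $i$-th body lies between $K_{i-r}$ and $K_{i+r}$. Then there is an injection from the bars of $(V_1(K'_i))$ to the bars of $(V_1(K_i))$. It sends each bar to a bar that contains it and exceeds it by at most $r$ indices at either end. Every bar with more than $2r$ indices is in its image.*

*Proof.* Let $U$ be the module of the initial chain and $U'$ that of the current chain. We maintain a submodule $P\subset U$ and a surjection $P\to U'$ with two properties.

- (a) The image of $U_{i-r}\to U_i$ lies in $P_i$, and $U_{i-r}\to P_i\to U'_i$ is induced by inclusion.
- (b) The composition $P_i\to U'_i\to U_{i+r}$ is the restriction of $U_i\to U_{i+r}$.

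Initially $P=U$. A reduction gives a new module $U''$, together with either an injection $U''\to U'$ or a surjection $U'\to U''$. In the first case, replace $P$ by the preimage of $U''$. In the second, keep $P$ and compose the surjections. Both properties persist, because the new body lies between $K_{i-r}$ and $K_{i+r}$ and all maps between the homology groups of nested bodies are induced by inclusions.

At the end, let $Q$ be the kernel of $P\to U'$. By (a), $U/P$ is $r$-trivial. By (b), so is $Q$. Compose the two injections of Theorem 6. ∎

We now check that the classical normalization procedure consists of local reductions. No incompressibility or irreducibility is assumed.

**Theorem 13.** *Let $(K_i)$ be a chain whose frontiers are in general position with respect to $\mathcal T$. A finite sequence of local reductions turns it into a chain $(K'_i)$ in which $K'_i\subset K'_{i+1}$ is a homotopy equivalence for all but at most $6N$ indices $i$.*

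*Proof.* Let $S_i$ be the frontier of the current $i$-th body, and let $\Sigma$ be the disjoint union of all $S_i$. The *weight* is the number of points in which $\Sigma$ meets the edges of $\mathcal T$.

Suppose that a connected piece $B$ of a layer meets $S_i$ and no other $S_j$. To *switch* $B$ is to add it to the $i$-th body or remove it, according to the side on which it lies. This keeps the bodies nested.

We usually take for $B$ a thin regular neighborhood, within its layer, of a disk attached to $S_i$. We call this switching the disk. In each use below, $B\cap S_i$ is an annulus or a disk, and the rest of the frontier of $B$ consists of one or two disks. So Lemma 11 applies, whichever side $B$ is on. We apply four rules in order.

*(N1) Circles in triangles.* While $\Sigma$ meets an open triangle of $\mathcal T$ in a closed curve, take an innermost such curve and switch the disk that it bounds in the triangle. This removes the curve and keeps the weight.

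*(N2) Interiors of tetrahedra.* In each tetrahedron $\tau$, choose a collar of $\partial\tau$ in which $\Sigma$ is a product. Switch innermost disks on the inner boundary sphere of the collar until $\Sigma$ misses this sphere. Now $\Sigma\cap\tau$ consists of disks outside the sphere and closed surfaces inside it.

An innermost closed surface bounds a region of $\tau$ containing no other part of $\Sigma$. Switching that region deletes the surface, and it is a reduction by Lemma 11(3). We repeat until $\Sigma\cap\tau$ consists of disks. Nothing has changed on $\partial\tau$.

*(N3) Disks that meet an edge twice.* The disks cut $\tau$ into balls, whose adjacency graph is a tree. Suppose that a disk meets an edge $e$ twice. The walk in the tree traced by $e$ must then backtrack. Hence two *consecutive* points of $e\cap\Sigma$ lie on a common disk.

Join these points by a proper arc in that disk. Together with the segment of $e$ between them, the arc forms a simple closed curve on the boundary of one of the balls. Switch a disk spanning this curve inside the ball. The weight drops by two, and we return to (N1).

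When (N3) no longer applies, the boundary of each disk crosses each edge at most once. The disks are thus normal triangles and quadrilaterals. A tetrahedron contains at most five parallel families of them: four of triangles and one of quadrilaterals. Consequently, all but at most six of its pieces are prisms between parallel disks. Call the other pieces *exceptional*. At most $6N$ layers contain an exceptional piece.

*(N4) Folded layers.* Suppose that the layer between $S_i$ and $S_{i+1}$ has no exceptional piece. It consists of prisms glued along their vertical sides. In each component, either every prism joins $S_i$ to $S_{i+1}$, or the ends of all prisms lie on just one of these surfaces. In the second case, switch the component. This is a reduction by Lemma 11(3). It lowers the weight, and we return to (N1).

Every switch is local. In (N1) and (N3) it takes place near a triangle or an edge already crossed by the surface, and within one tetrahedron containing it. In (N2) it takes place inside a tetrahedron met by the surface. In (N4), every tetrahedron involved contains a prism with both ends on the surface.

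The procedure stops because each return lowers the weight. At the end, a layer without exceptional pieces is either empty or an interval bundle whose fibers join $S_i$ to $S_{i+1}$. It is therefore a collar of $S_i$. ∎

## 4 Constructing the simplification

### 4.1 Checkpoints

Assume for now that $f$ is linear on the simplices of a subdivision of $\mathcal T$. Choose levels $t_i=t_0+i\varepsilon$ that avoid its vertex values. The sets $K_i=\{f\le t_i\}$ form a chain in general position. Put
$$r=\lfloor\delta/\varepsilon\rfloor+1,\qquad p=2r+6N,\qquad \ell=p\varepsilon .$$

Apply Theorem 13. By locality, the $i$-th body changes only within tetrahedra met by $f^{-1}(t_i)$. On these tetrahedra $|f-t_i|\le\delta<r\varepsilon$. Therefore
$$K_{i-r}\subset\operatorname{int}K'_i,\qquad K'_i\subset\operatorname{int}K_{i+r},\tag{1}$$
and the same holds at every intermediate stage.

For each $j$, choose $i_j$ among the $6N+1$ indices $jp+r,\dots,jp+r+6N$ so that $K'_{i_j}\subset K'_{i_j+1}$ is a homotopy equivalence. Define
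$$c_j=t_{jp},\qquad A_j=\{f\le c_j\},\qquad Y_j=K'_{i_j}.$$
We call $Y_j$ a *checkpoint*. By (1), $A_j\subset\operatorname{int}Y_j$ and $Y_j\subset\operatorname{int}A_{j+1}$.

### 4.2 Components and cavities

A checkpoint may have superfluous components and cavities, some of them created by normalization. They too can be removed by reductions.

**Lemma 14.** *Let $A,Y,A'$ be bodies with $A\subset\operatorname{int}Y$ and $Y\subset\operatorname{int}A'$. A finite sequence of reductions preserving these inclusions turns $Y$ into a body $X$ such that, for $k=0,2$, the map $V_k(A)\to V_k(X)$ is surjective and the map $V_k(X)\to V_k(A')$ is injective.*

*Proof.* Let $X$ denote the current body. If it ever equals $\emptyset$ or $M$, all $V_k(X)$ vanish and we stop. Otherwise we perform four rounds.

1. Delete the components of $X$ that miss $A$.
2. Fill the cavities of $X$ that are contained in $A'$.
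3. While some component of $A'$ contains several components of $X$, join two of them by a thin 1-handle in $\operatorname{int}A'$.
4. Suppose that a path in $M\setminus A$ joins a cavity $R$ to another complementary component or to $\partial M$. A subpath, put in general position, is a proper arc in $X\setminus A$ with the same property. Drill a thin tunnel along it, and repeat while possible.

Rounds 1 and 2 consist of reductions by Lemma 11. A handle joining different components induces an isomorphism on $H_1$. In round 4, the old body is the new one with a 2-handle attached along the meridian of the tunnel. This meridian already bounds in the new body, namely the closed surface $\partial R$ minus a disk. So the inclusion is injective on $H_1$.

Round 3 stops because it lowers the number of components, and round 4 because it lowers the number of cavities. Removing a thin tube never disconnects a 3-manifold, so no round undoes what an earlier one achieved.

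At the end, every component of $X$ meets $A$, and different components lie in different components of $A'$. This settles $k=0$.

For $k=2$, excision shows that the cavities of a body $K$ form a basis of $H_3(M,K)$. Under an inclusion $K\subset K'$, a cavity maps to the sum of the cavities of $K'$ that it contains. By round 4, each cavity of $X$ lies in a cavity of $A$ that contains no other. Hence $H_3(M,A)\to H_3(M,X)$ is surjective. By round 2, each cavity of $X$ contains a cavity of $A'$. Hence $H_3(M,X)\to H_3(M,A')$ is injective. Observation 9 finishes the proof. ∎

### 4.3 Matching the diagrams

Apply Lemma 14 to each triple $A_j,Y_j,A_{j+1}$, and call the result $X_j$. Let $g$ be the function that Observation 7 assigns to the chain $(X_j)$ and the values $(c_j)$.

**Theorem 15.** *The function $g$ is an $\varepsilon$-simplification of $f$ with error $3\ell\le6\delta+24N\varepsilon$.*

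*Proof.* Let $z\in X_j\setminus X_{j-1}$. Then $z\in A_{j+1}\setminus A_{j-1}$, so $c_{j-1}<f(z)\le c_{j+1}$. The smallest closed simplex containing $z$ misses $X_{j-2}\subset\operatorname{int}X_{j-1}$, so $c_{j-1}\le g(z)\le c_j$. Thus $\|f-g\|_\infty\le2\ell$, and Theorem 5 matches the infinite pairs.

The finite pairs of $g$ are given by the bars of $(V_k(X_j))_j$. A bar $\{j,\dots,j'\}$ corresponds to the pair $(c_j,c_{j'+1})$.

*Dimensions 0 and 2.* By Lemma 14, the module $(V_k(X_j))_j$ is isomorphic to the module of images of $V_k(A_j)\to V_k(A_{j+1})$. Its bars are therefore the nonempty sets
$$\{j : x\le c_j\text{ and }c_{j+1}<y\},$$
where $(x,y)$ runs over the finite $k$-dimensional pairs of $f$. This is an $\ell$-matching that covers all the corresponding pairs of $g$. Each matched pair of $f$ has lifetime greater than $\ell\ge\varepsilon$.

*Dimension 1.* Let $J$ be a bar of $(V_1(X_j))$. We follow it through four injections.

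1. Lemma 12, applied to the chain $(Y_j)$ with $r=1$, sends $J$ to a bar $J'\supset J$ of $(V_1(Y_j))$.
2. This module is a restriction of $(V_1(K'_i))$. So $J'=\{j:i_j\in I'\}$ for a corresponding bar $I'$ of $(V_1(K'_i))$.
3. Lemma 12 and (1) send $I'$ to a bar $I\supset I'$ of $(V_1(K_i))$.
4. Finally, $I=\{i:x\le t_i<y\}$ for a corresponding finite pair $(x,y)$ of $f$.

Take any $j\in J$. Then $i_j\in I'$. Since $K'_{i_j}\subset K'_{i_j+1}$ is a homotopy equivalence, also $i_j+1\in I'$. Hence $[x,y)$ contains both $t_{i_j}$ and $t_{i_j}+\varepsilon$, which gives $y-x>\varepsilon$.

To bound the displacement, read a bar $\{i,\dots,i'\}$ as the pair $(t_i,t_{i'+1})$. The four injections are then $\eta$-matchings with $\eta=\ell,\ \ell,\ r\varepsilon,\ \varepsilon$, respectively. For the second one, use $jp<i_j<(j+1)p$. Their sum is at most $3\ell$, and
$$3\ell=6r\varepsilon+18N\varepsilon\le6\delta+24N\varepsilon.\qquad∎$$

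### 4.4 Consequences

*Proof of the existence part of Theorem 3.* Let $f$ be continuous. Interpolate it on a fine subdivision of $\mathcal T$ by a PL function $f'$ with $\|f-f'\|_\infty\le\eta$. The function $f'$ also varies by at most $\delta$ on each tetrahedron. Apply Theorem 15 to $f'$ with threshold $\varepsilon+2\eta$.

By Theorem 5, the pairs of $f'$ of lifetime greater than $\varepsilon+2\eta$ are matched to pairs of $f$ of lifetime greater than $\varepsilon$. We obtain an $\varepsilon$-simplification of $f$ with error $6\delta+24N(\varepsilon+2\eta)+\eta$. This suffices for small $\eta$. ∎

*Proof of the upper bound in Theorem 2(1).* Regular subdivisions of a fixed smooth triangulation give, for each $s\in(0,1]$, a triangulation with $O(s^{-3})$ tetrahedra of diameter at most $s$. Theorem 3 yields the error $O(s^\alpha+\varepsilon s^{-3})$. Take $s=\varepsilon^{1/(\alpha+3)}$. ∎

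For well-separated features we recover the exact form of simplification.

**Corollary 16.** *In the setting of Theorem 3, put $\Delta=7\delta+25N\varepsilon$, and let $\mathcal D$ consist of the pairs of $f$ of lifetime greater than $\varepsilon$. Suppose that any two distinct finite coordinates occurring in $\mathcal D$ differ by more than $2\Delta$. Then some PL function $g'$ satisfies $\|f-g'\|_\infty\le2\Delta$ and $\operatorname{Dgm}(g')=\mathcal D$.*

*Proof.* Let $g$ be the simplification from Theorem 3. Every pair of $\mathcal D$ has lifetime greater than $2\Delta$, so the matching is a bijection from $\operatorname{Dgm}(g)$ onto $\mathcal D$. Choose a nondecreasing PL map $\varphi\colon\mathbb R\to\mathbb R$, within $\Delta$ of the identity, that collapses $[v-\Delta,v+\Delta]$ to $v$ for each coordinate $v$. Composition with $\varphi$ sends a pair $(x,y)$ to $(\varphi(x),\varphi(y))$. Take $g'=\varphi\circ g$. ∎

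## 5 Limits of simplification

All constructions in this section take place in a coordinate ball of a compact connected Riemannian manifold $M$.

**Observation 17.** *Let $g$ be a PL function without finite one-dimensional pairs. If a sublevel set $X$ of $g$ lies in a ball of $M$, then $H_1(X)=0$.*

Indeed, the map $H_1(X)\to H_1(M)$ is both injective and zero.

### 5.1 The exponent is sharp

Write $S^2=D\cup D'$, where $D=[0,1]^2$ and $D'$ is a second disk with the same boundary.

**Theorem 18** (Fox and Artin [10, Example 1.1]). *There is a polygonal line $\Lambda\subset\operatorname{int}D\times\mathbb R$, invariant under the unit translation of $\mathbb R$, with the following property. Its closure in the two-point compactification $S^3$ of $S^2\times\mathbb R$ is an arc whose complement is not simply connected.*

We uncover the complement of $\Lambda$ one period at a time. Every cycle dies within a bounded number of periods, while one loop never contracts.

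**Proposition 19.** *Let $\dim M=3$ and $\alpha\in(0,1]$. There is $c>0$ such that for every $\varepsilon\in(0,1]$ some function $f$ with $\alpha$-Hölder constant at most $1$ has the following properties. All finite pairs of $f$ have lifetime at most $\varepsilon$. Every continuous $g$ without finite one-dimensional pairs satisfies $\|f-g\|_\infty\ge c\,\varepsilon^{\alpha/(\alpha+3)}$.*

*Proof.* Triangulate $S^2\times\mathbb R$ periodically, and linearly on $D\times\mathbb R$. Arrange that $D\times\mathbb R$ and the spheres $S^2\times\{i\}$ are subcomplexes and that $\Lambda$ is a full subcomplex. Let $G$ be the complement of the open star of $\Lambda$, and put $G_i=G\cap(S^2\times[-i,i])$ for $i\ge1$. Each $G_i$ is connected, being a deformation retract of the complement of a graph in a connected 3-manifold. By Theorem 18, some $G_{i_0}$ contains a loop that is not contractible in $G$.

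*Cycles die quickly.* The complement of an arc in $S^3$ is acyclic, and so is $G$. Translation makes $C_*(G)$ a complex of finitely generated free modules over the principal ideal domain $\mathbb Z_2[z,z^{-1}]$. Its modules of boundaries are free, so the complex splits. Thus for $k\ge1$ there is a translation-equivariant linear map $C_k(G)\to C_{k+1}(G)$ that sends each cycle to a chain it bounds. There are finitely many orbits of simplices, so this map moves supports by at most some integer $\kappa$. Hence
$$H_k(G_i)\to H_k(G_{i+\kappa})\ \text{ is zero for all }i,k\ge1.\tag{2}$$

*A thin model.* Fix $m\ge1$ and put $n=i_0+m$. For $i<n$ let
$$P_i=\big(G_i\cap(D\times\mathbb R)\big)\cup\big(\partial D\times[-n,n]\big)\cup\big(D\times\{n\}\big).$$
Identify the lid $D\times\{n\}$ with $D'\times\{n\}$. Then both $P_i$ and $G_i$ are deformation retracts of $G_i\cup(D'\times[-n,n])$. So the sequences $(P_i)$ and $(G_i)$ have the same homology and fundamental groups, compatibly with inclusions.

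Extend the triangulation of $D\times\mathbb R$ periodically to the box $\Omega=[-1,2]^2\times[-n-1,n+1]$. Apply Observation 7, with value $j/m$ for $P_{i_0+j}$, where $0\le j<m$, and value $1$ for $\Omega$. The resulting function $\varphi\colon\Omega\to[0,1]$ equals $1$ on $\partial\Omega$. Only finitely many shapes of simplices occur, so its Lipschitz constant is bounded independently of $m$.

*Packing.* The box has bounded width and length $O(m)$. It can be folded back and forth, with bounded local distortion, into a cube of side $O(m^{1/3})$. Shrink this cube into a fixed coordinate ball of $M$, and extend $\varphi$ by $1$. Now $\varphi$ has Lipschitz constant $O(m^{1/3})$ and values in $[0,1]$. Its $\alpha$-Hölder constant is therefore $O(m^{\alpha/3})$.

Put $f=h\varphi$, where $h=c_0m^{-\alpha/3}$. We choose $c_0\le1/\kappa$, independently of $m$, so that the Hölder constant of $f$ is at most $1$. The nonempty sublevel sets of $f$ are connected, and below level $h$ they lie in a ball. By (2), every finite pair has lifetime at most
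$$\kappa h/m\le m^{-(\alpha+3)/3}.$$
For $m=\lceil\varepsilon^{-3/(\alpha+3)}\rceil$ this is at most $\varepsilon$, while $h\ge\frac12c_0\,\varepsilon^{\alpha/(\alpha+3)}$.

*The obstruction.* Suppose that $g$ has no finite one-dimensional pairs and $\|f-g\|_\infty<h/2$. Applying Theorem 3 to $g$, with a fine mesh and then a tiny threshold, we may assume that $g$ is PL. For a regular value $t$ close to $h/2$, the body $X=\{g\le t\}$ satisfies
$$\{f\le0\}\subset X\subset\{f<h\}.$$
By Observation 17, $H_1(X)=0$. Duality gives $\dim H_1(\partial X)\le2\dim H_1(X)$, so $\partial X$ consists of spheres. Regard $X$ as a subset of $S^3$. By van Kampen's theorem, the fundamental group of each component of $X$ is a free factor of $\pi_1(S^3)$, and so it is trivial. But $\{f\le0\}=P_{i_0}$ contains a loop that does not contract in $\{f<h\}\simeq P_{n-1}$. This is a contradiction. ∎

This completes the proof of Theorem 2(1). In particular, the theorem of [9] fails on $S^3$ even if its error is multiplied by an arbitrary constant.

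### 5.2 Surviving pairs have to move

**Proposition 20.** *Let $\dim M=3$. There is $c>0$ such that for all small $\varepsilon>0$ some $1$-Lipschitz function $f$ has the following property. If $g$ is PL and its diagram consists exactly of the pairs of $f$ of lifetime greater than $\varepsilon$, then $\|f-g\|_\infty\ge c$.*

The example has a single short pair, which allows one long pair to die just before another is born. It is constructed in Appendix A.

### 5.3 Higher dimensions

Thompson's group $F$ consists of the increasing PL homeomorphisms of $[0,1]$ whose breakpoints are dyadic and whose slopes are powers of $2$. Every nontrivial finitely generated subgroup of $F$ maps onto $\mathbb Z$. To see this, take the logarithm of the right slope at the leftmost point of the supports of its generators.

**Definition 21.** A continuous function $f\colon\mathbb R^d\to[0,1]$ is *resistant* if

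1. the set $\{f<1\}$ is bounded;
2. the map $H_1(\{f\le s\})\to H_1(\{f\le t\})$ is zero whenever $s<t$;
3. some homomorphism $\pi_1(\{f<1\})\to F$ is nontrivial on a loop in $f^{-1}(0)$.

**Proposition 22.** *For every $d\ge5$ there is a resistant Hölder function on $\mathbb R^d$.*

**Proposition 23.** *For all sufficiently large $d$ there is a resistant Lipschitz function on $\mathbb R^d$.*

Both are proved in Appendix A.

*Proof of Theorem 2(2).* Place a resistant function $f$ in a coordinate ball of $M$, and extend it by $1$. It has no finite one-dimensional pairs, so neither has any $\varepsilon$-simplification $g$.

Suppose that $\|f-g\|_\infty<1/2$. The compact polyhedron $X=\{g\le1/2\}$ lies between $f^{-1}(0)$ and $\{f<1\}$. The fundamental group of one of its components has a nontrivial, finitely generated image in $F$, and therefore maps onto $\mathbb Z$. Thus $H_1(X)\ne0$, contradicting Observation 17. Dividing $f$ by its Hölder constant gives the theorem. ∎

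The failure is not confined to wild inputs. A smooth function within $\varepsilon/2$ of $f$ has no finite one-dimensional pair of lifetime greater than $\varepsilon$. Its $\varepsilon$-simplifications therefore have error at least $(1-\varepsilon)/2$.

## 6 Final algorithm and summary

### 6.1 Final algorithm

**Input:** A triangulation $\mathcal T$ of a compact connected 3-manifold, a PL function $f$ on a subdivision of $\mathcal T$, and a threshold $\varepsilon>0$.

1. Compute the largest variation $\delta$ of $f$ on a tetrahedron of $\mathcal T$. Replace $\varepsilon$ by $\max\{\varepsilon,\delta/(24N)\}$.
2. Extract level sets at spacing $\varepsilon$, and normalize them by rules (N1)–(N4).
3. Select the checkpoints as in Section 4.1.
4. Remove their superfluous components and cavities by Lemma 14.
5. Convert the resulting chain into a function by Observation 7.

**Output:** An $\varepsilon$-simplification of $f$ with error $7\delta+24N\varepsilon$, for the original $\varepsilon$.

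A simplification for a larger threshold is also one for a smaller threshold. Correctness therefore follows from Theorem 15.

### 6.2 Complexity

Step 1 limits the number of level sets to $24N^2+1$. Normalization only needs their traces on the triangles of $\mathcal T$, and each pass lowers the weight. In particular, it never searches for essential disks or enumerates normal surfaces. Appendix B shows that the total time is polynomial, which completes the proof of Theorem 3.

### 6.3 Summary

For Lipschitz functions, removing all pairs of lifetime at most $\varepsilon$ costs $O(\varepsilon)$ on surfaces, $\Theta(\varepsilon^{1/4})$ on 3-manifolds, and a constant in high dimensions. We have not settled the following.

1. Does the error tend to zero on 4-manifolds? What is the smallest dimension with a resistant Lipschitz function?
2. Is $\alpha/(\alpha+3)$ also the right exponent for smoothness $\alpha>1$?
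3. Our output lives on a subdivision. Can the same rate be reached on the input grid, for instance by combining normalization with the cancellations of [15]?

## Appendix A. Technical proofs

### Proof of Proposition 20

Let $T_1$ be a standard torus minus an open disk, with boundary $\gamma_0$, longitude $a$ and meridian $\gamma_1$. Span $\gamma_1$ inside the solid torus by a disk with one handle. Call this surface $T_2$, and let $a',b$ be its standard curves.

Join $\gamma_0$ and the point $a'\cap b$ to the base point $a\cap\gamma_1$ by arcs in $T_1$ and $T_2$, with interiors disjoint from the five curves. With suitable orientations, $\pi_1(T_1\cup T_2)$ is free on $a,a',b$, and
$$\gamma_1=[a',b],\qquad\gamma_0=[a,\gamma_1]\ne1.$$

Let $\Gamma$ be the union of $\gamma_0,a,a'$ and the two arcs. For $\varepsilon\le1/2$, define $f$ by Observation 7 from the following filtration.

| added set | $\Gamma$ | $\gamma_1$ | $T_1$ | $b$ | $T_2$ | $M$ |
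|---|---|---|---|---|---|---|
| value | $0$ | $1$ | $1+\varepsilon/3$ | $1+2\varepsilon/3$ | $1+\varepsilon$ | $2$ |

The triangulation is fixed, so $f$ is $L$-Lipschitz with $L$ independent of $\varepsilon$. Its finite one-dimensional pairs are
$$(0,2),\quad(0,2),\quad(0,1+\varepsilon/3),\quad(1,1+\varepsilon),\quad(1+2\varepsilon/3,2).$$

Suppose that $g$ has the truncated diagram and $\|f-g\|_\infty\le1/2$. Then $X=\{g\le1+\varepsilon/2\}$ satisfies $\dim H_1(X)=2$ and
$$\Gamma\subset X\subset\{f<2\}\simeq T_1\cup T_2.$$
Let $H$ be the image in $\langle a,a',b\rangle$ of the fundamental group of the component of $X$ containing $\Gamma$. It is a free group of rank at most two, and it contains $a,a',\gamma_0$.

Setting $b=1$ maps $H$ onto the free group $\langle a,a'\rangle$. Finitely generated free groups are Hopfian, so this map is injective. Yet it kills $\gamma_0$, a contradiction. Dividing the function and the threshold by $L$ proves the proposition. ∎

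### Proof of Proposition 22

The group $F$ has a presentation with two generators $x_1,x_2$ and two relators. Its commutator subgroup consists of the elements that are the identity near $0$ and $1$ [5].

Let $\iota\colon F\to F$ squeeze every element affinely into $[1/4,3/4]$. Then $\iota(F)\subset[F,F]$. Some element of $F$ maps $[3/8,5/8]$ affinely onto $[1/4,3/4]$, and conjugation $\chi$ by this element satisfies
$$\chi\circ\iota\circ\iota=\iota.\tag{3}$$
Endomorphisms of $F$ that are idempotent up to conjugation are familiar from [11]. We use (3) to split one homologically trivial inclusion into two, indefinitely. Manifolds in this proof are smooth, with corners.

*Blocks and steps.* Let $W$ be the boundary connected sum of two copies of $S^1\times D^{d-2}$, and let $w_1,w_2$ be free generators of $\pi_1(W)$. To $W\times[0,1]$ attach, along the top, two orientable 1-handles named $x_1,x_2$. Then attach four 2-handles along fixed curves that spell the two relators of $F$ and the relations $w_k=\iota(x_k)$.

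Call the result a *block*. Its fundamental group is $F$. Since $d\ge5$, the 2-handles have finitely many framings, so there are finitely many blocks.

More generally, a *step* over a $(d-1)$-manifold $\Sigma\supset W$ is $\Sigma\times[0,1]$ with the same handles attached along $W\times\{1\}$. It is the union of a block and a product part. The top of a step has the same fundamental group as the step, because the dual handles have index at least $3$.

*Embedding steps.* Let $C$ be a connected orientable $d$-manifold with $W\subset\Sigma\subset\partial C$. Let $\theta\colon F\to\pi_1(C)$ satisfy $\theta(\iota(x_k))=w_k$. We claim that $C$ contains a step over $\Sigma$ whose block induces $\theta$.

Take a collar of $\Sigma$, and attach 1-handles along arcs representing $\theta(x_k)$. Removing cores of codimension at least $3$ does not change $\pi_1(C)$. The four attaching curves are therefore contractible in the remainder. By general position they bound disjoint embedded disks there, which we thicken. Removing the whole step again leaves $\pi_1(C)$ unchanged.

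*Splitting a block.* Let $Z$ be a block. By (3), it contains a block $Z_1$ over its bottom $W$ that induces $\chi\circ\iota$. In the top of $Z_1$, choose a copy of $W$ whose generators represent $x_1,x_2\in\pi_1(Z_1)$. In $\pi_1(Z)$ they represent $\chi(\iota(x_k))$. Hence the remainder contains a step $Z_2$ over the top of $Z_1$, built on this copy of $W$, that induces $\chi$.

Let $Z_3$ be the closure of what is left. We arrange that $Z_1,Z_2,Z_3$ meet the side $\partial W\times[0,1]$ in its three consecutive thirds, with linear collar coordinates. Fix one such splitting for each block.

*The function.* On each block choose a Lipschitz function $\varphi_0$ with values in $[0,1]$. We require it to be $0$ on the bottom, $1$ on the top, and the second coordinate on the side. Any function that depends only on this coordinate on the side extends in the same way over the product part of a step. With this convention, define
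$$\varphi_{n+1}=\tfrac12\varphi_n\ \text{ on }Z_1,\qquad\varphi_{n+1}=\tfrac12+\tfrac12\varphi_n\ \text{ on }Z_2,\qquad\varphi_{n+1}=1\ \text{ on }Z_3.$$

Then $\|\varphi_{n+1}-\varphi_n\|_\infty\le2^{-n}$, so the functions converge to a limit $\varphi$. The recursion uses finitely many fixed bi-Lipschitz identifications. Hence $\varphi_n$ is $L^{n+1}$-Lipschitz for some $L>1$, and
$$|\varphi(x)-\varphi(y)|\le2^{2-n}+L^{n+1}\operatorname{dist}(x,y)\qquad\text{for all }n.$$
Choosing $n$ with $(2L)^{-n}$ comparable to $\operatorname{dist}(x,y)$ shows that $\varphi$ is Hölder.

Embed $K_0=W\times[-1,0]$ in $\mathbb R^d$ as a neighborhood of a wedge of two circles. Its complement is simply connected, and so contains a step over $\partial K_0$ built on $W\times\{0\}$. Let $K_1$ be the union of $K_0$ and this step. Define $f$ to be $0$ on $K_0$, $\varphi$ on the step, and $1$ elsewhere. We have $\pi_1(K_1)=F$, and $\pi_1(K_0)$ has image $\iota(F)\neq1$. This gives conditions (1) and (3) of Definition 21.

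*Condition (2).* Cutting its product part into thirds, we split any step into two smaller steps followed by a region on which $f$ is constant. After $n$ splittings there are $2^n$ consecutive steps, whose ranges of values are the intervals $[j2^{-n},(j+1)2^{-n}]$.

For any such step, let $K$ be the union of everything below it. We claim that its copy of $W$ generates $\pi_1(K)$. This holds for the initial step, and it passes unchanged to the first of two smaller steps. By van Kampen's theorem, the union of $K$ with that first step has fundamental group generated by $\pi_1(Z_1)$. The copy of $W$ for the second step generates $\pi_1(Z_1)$, so the claim passes to the second step as well.

In a block, $w_1$ and $w_2$ lie in the commutator subgroup. Therefore adding the step to $K$ induces the zero map on $H_1$. Given $0\le s<t\le1$, choose a step whose range lies in $(s,t)$. The inclusion $\{f\le s\}\subset\{f\le t\}$ factors through the addition of this step. The remaining cases are trivial. ∎

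### Proof of Proposition 23

If $f$ is resistant and Lipschitz on $\mathbb R^d$, so is $\min\{1,f(u)+|v|\}$ on $\mathbb R^{d+1}$. It therefore suffices to find one dimension. We turn a resistant $\beta$-Hölder function $f$ on $\mathbb R^d$, with $\beta<1$, into a resistant $\beta'$-Hölder function on $\mathbb R^{2d}$, where $\beta'=\min\{1,3\beta/2\}$. Starting from Proposition 22, finitely many repetitions reach exponent $1$.

Put $a=\beta'/\beta-1\in(0,1/2]$. The *Grushin plane* is $\mathbb R^2$ with the length metric given by $dv^2+|v|^{-2a}du^2$. Romney and Vellis [18] proved that for $0\le a<1$ it is bi-Lipschitz homeomorphic to the Euclidean plane. By scaling, its distance on the line $v=0$ is a constant multiple of $|u-u'|^{1/(1+a)}$.

Let $\rho$ be the sum metric on the product of $d$ such planes. Write points of the product as $(u,v)\in\mathbb R^d\times\mathbb R^d$, and let $|v|$ be the $\ell^1$-norm. For some $L$ we have
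$$|f(u)-f(u')|\le L\,\rho\big((u,0),(u',0)\big)^{\beta'}.$$
Define
$$\tilde f(u,v)=\inf_{u'}\Big[f(u')+L\,\rho\big((u,v),(u',0)\big)^{\beta'}+L|v|^{\beta'}\Big].$$
This function is $\beta'$-Hölder with respect to $\rho$, and $\tilde f(u,0)=f(u)$.

Along the ray $\lambda\mapsto(u,\lambda v)$, the distance to $(u',0)$ is at least $\lambda|v|$ and changes at rate at most $|v|$. Its $\beta'$-th power thus decreases no faster than $(\lambda|v|)^{\beta'}$ increases. So $\tilde f$ is nondecreasing along the ray.

Consequently, shrinking $v$ deformation retracts every open or closed sublevel set of $\tilde f$ onto the corresponding sublevel set of $f$. Also $\{\tilde f<1\}$ is bounded, since $\tilde f\ge f(u)$ and $\tilde f\ge L|v|^{\beta'}$. Transporting $\min\{1,\tilde f\}$ by the bi-Lipschitz homeomorphism onto $\mathbb R^{2d}$ gives the required function. ∎

## Appendix B. Complexity

Assume that $\varepsilon$, the vertex values, and the barycentric coordinates of the subdivision are rational. Let $n$ be the bit size of the input. We do not optimize the polynomial.

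1. **Levels.** Since $M$ is connected, the range of $f$ has length at most $N\delta$. After Step 1 there are at most $24N^2+1$ nonempty level sets. One of $n+1$ equally spaced choices of $t_0\in[0,\varepsilon)$ avoids all vertex values. Each level set crosses each edge of the subdivision at most once, so the initial weight is $w=O(N^2n)$.

2. **Representation.** We store only the ordered points of $\Sigma$ on each edge of $\mathcal T$, their indices, and the arcs joining them in each triangle. After (N1) and (N2), the surface consists of disks spanning the stored curves. The data then determine it up to a homeomorphism preserving each simplex of $\mathcal T$. No switch touches a vertex of $\mathcal T$, so they also determine the bodies.

3. **Normalization.** On these data, (N1) discards closed curves and (N2) does nothing. Rule (N3) finds two consecutive points of an edge that lie on one curve in the boundary of a tetrahedron. It deletes them and joins their arcs in each incident triangle. Rule (N4) is a connectivity computation on the pieces. Each application takes time polynomial in $w+N$, and there are at most $w$ applications of (N3) and (N4).

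4. **Realization.** We realize the final normal surface by $O(Nw)$ flat triangles with evenly spaced vertices on the edges, as in [13]. The realized chain differs from $(K'_i)$ by a homeomorphism preserving each simplex. This affects neither its persistence modules, nor its collar layers, nor the inclusions (1). Section 4 uses nothing else about its position.

5. **Checkpoints.** The checkpoints are processed independently, on common subdivisions of $A_j,Y_j,A_{j+1}$. Rounds 1 and 2 of Lemma 14 are connectivity computations. In each of rounds 3 and 4, we choose all arcs at once from a spanning forest on the components to be joined. In round 4, the boundary $\partial M$ and the complementary components touching it count as one node. We make the arcs disjoint by general position and thicken them in a second barycentric subdivision.

Thus each checkpoint undergoes a bounded number of subdivisions. In dimension three, a common subdivision of polynomially many rational simplices can be computed in polynomial time. One last common subdivision of all the $X_j$, followed by Observation 7, produces $g$. ∎
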